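\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Claim}{Claim}[section]
\newtheorem{Lemma}[Claim]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill\rule{6pt}{6pt}\medskip}
\newcommand{\kin}{k_{\it in}}
\newcommand{\kout}{k_{\it out}}
\newcommand{\eps}{\varepsilon}

\title{Computing Homotopic Shortest Paths in Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ disjoint paths in the plane, some of which may be point obstacles, we find the shortest homotopic paths deterministically in $O(k+n\log k)$ time, where $k$ is the larger of the input and output edge counts. We prove that this is optimal for all $n$ and $k$. The lengths of the paths, and a linear-size representation of them, can be found in time independent of the output size.
\end{abstract}

\section{Introduction}

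A shortest path inside a triangulated simple polygon can be found in linear time by the funnel algorithm~\cite{Cha82,LP84}. Hershberger and Snoeyink~\cite{HS94} extended this algorithm to paths of a prescribed homotopy class among obstacles. In wire routing~\cite{CS84,LM85} many paths have to be shortened at once, and they are known to be disjoint. For $n$ disjoint paths with $\kin$ edges on input and $\kout$ edges on output, Efrat, Kobourov and Lubiw~\cite{EKL02} obtained the bound $O(n^{2+\eps}+k\log^2n)$, where $k=\max\{\kin,\kout\}$. Their journal version~\cite{EKL06} takes $O(n\sqrt n+\kin\log n+\kout)$ time, and has a faster randomized variant. The best previous bound that we know of is the deterministic
\[
O(n\log^{1+\eps}n+\kin\log n+\kout)
\]
of Bespamyatnikh~\cite{Bes03}. Cabello et al.~\cite{CLMS04} studied the related problem of testing whether two simple paths are homotopic.

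The term $n\log^{1+\eps}n$ is also the overhead in the trapezoidization algorithm of Bar-Yehuda and Chazelle~\cite{BC94}, which Chan~\cite{Chan26} recently lowered to $n\log n$. A faster trapezoidization does not, however, remove the logarithmic cost per input edge. We remove that cost, and we also replace $n\log n$ by $n\log k$ when the paths are short.

Let $\Pi=\{\pi_1,\dots,\pi_n\}$ be disjoint simple polygonal paths, where a path may be a single point. Their endpoints are the {\it terminals}, and their other vertices are {\it bends}. Let $T$ be the set of terminals, let $m=|T|\le 2n$, and let $S=\mathbb R^2\setminus T$. Two paths are {\it homotopic} if one can be deformed into the other with its endpoints fixed and its interior staying in $S$. We seek the shortest path $\sigma_i$ homotopic to each $\pi_i$.

As usual, $\sigma_i$ may touch a terminal, and is then understood to make a detour along an infinitesimal circle around it. A path made of segments between terminals is {\it taut} if every detour sweeps an angle of at least $180^\circ$. We use the standard fact that each homotopy class contains exactly one taut path, which is its shortest path~\cite{HS94}.

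We work on the real RAM. We assume that no two vertices have the same $x$-coordinate and that no three terminals are collinear. Symbolic perturbation~\cite{EM90} removes these assumptions if every passage through a terminal is counted as an output vertex. To exclude trivial cases, let $\kin\ge1$, $m\ge 3$ and $k\ge2$.

\begin{Theorem}\label{thm:main}
The paths $\sigma_1,\dots,\sigma_n$ can be computed deterministically in $O(k+n\log k)$ time. For all $n,k\ge2$, an algorithm in the algebraic computation tree model needs $\Omega(k+n\log k)$ time on some instance with $n$ paths and $\kin,\kout\le k$.
\end{Theorem}

Since $n\log k\le n\log n+k$, the upper bound is in particular $O(n\log n+\kin+\kout)$. The last term can be as large as $\Theta(n\kin)$, for example when a path spirals around many points in convex position. That term is needed only to write the answer down.

\begin{Theorem}\label{thm:implicit}
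In $O(\kin+n\log n)$ deterministic time we can compute
\begin{enumerate}
\item the length of every $\sigma_i$;
\item the union of the $\sigma_i$, a plane graph with $O(n)$ edges, together with the number of times each edge is traversed;
\item a structure of size $O(\kin+n)$ that reports any $\sigma_i$ in time proportional to its number of vertices.
\end{enumerate}
\end{Theorem}

We follow~\cite{EKL02} in dividing the paths into $x$-monotone pieces and bundling equivalent pieces. The difference is that we never shortcut a path geometrically. The bundles are determined by $O(n)$ integers, which count unavoidable crossings with vertical lines and rays. The analogous integers for one particular order of the terminals can be read off a trapezoidization in linear time. We then merge sort the terminals from that order into $x$-order, updating the integers as we go. The paths themselves play no part in the sorting.

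\begin{center}
\fbox{\begin{minipage}{0.86\textwidth}
{\bf Main Algorithm}\\
1. count crossings with vertical lines and rays (Section~\ref{sec:count})\\
2. recover the bundles of monotone pieces (Section~\ref{sec:bundle})\\
3. route all the bundles together, and unbundle (Section~\ref{sec:route})
\end{minipage}}
\end{center}

These steps prove Theorem~\ref{thm:implicit}. Section~\ref{sec:few} adds a filtering step for small $k$, and Section~\ref{sec:lower} gives the lower bound.

Our main tool is Chan's theorem~\cite[Theorem 3.1]{Chan26}: the vertical trapezoidization of $h$ disjoint simple polygonal chains with $N$ vertices can be computed deterministically in $O(N+h\log h)$ time. (We treat a point as an infinitesimal segment.) Several other ideas are borrowed. The integers of step~1 are essentially Dynnikov's coordinates~\cite{Dyn02}, and the rule for updating them under a flip is classical. Sorting by $O(n\log n)$ flips appears in work on labelled triangulations~\cite{STT92,GUW01}. Our initial order uses the regularization of Lee and Preparata~\cite{LP77}, and resembles an upward topological book embedding~\cite{GLMS07}. Step~3 develops the shielding idea of~\cite{EKL02}, which Bespamyatnikh~\cite{Bes03} also exploits. Section~\ref{sec:few} uses Chan's technique of grouping points into small hulls~\cite{Chan96}.

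\section{Counting Crossings with Vertical Lines}\label{sec:count}

For each path $\pi_i$ that is not a point, let $c_i$ be the boundary of a thin neighborhood of $\pi_i$. Let $C$ be the family of these disjoint simple closed curves. We regard the terminals and $\infty$ as punctures of a sphere. An {\it arc} is a simple curve in $S$ whose ends tend to punctures. Its {\it weight} $w(\gamma)$ is the least number of crossings between the arc $\gamma$ and a family of closed curves homotopic to $C$ in $S$. Isotopic arcs have the same weight.

Let $p_1,\dots,p_m$ be the terminals from left to right, with $p_i=(x_i,y_i)$. Let $U_i$ and $D_i$ be the upward and downward rays from $p_i$. For $1\le i<m$, let $V_i$ be a vertical line between $p_i$ and $p_{i+1}$ that avoids the bends. This section proves the following.

\begin{Lemma}\label{lem:count}
The weights of all $U_i$, $D_i$ and $V_i$ can be computed in $O(\kin+n\log n)$ time.
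\end{Lemma}

\subsection{Weights and flips}

A {\it cut system} is a finite set of disjoint arcs that divides $S$ into open disks, its {\it faces}. We view a face as a polygon with corners at punctures. It may have only two corners, and several corners may be at the same puncture.

The surface $S$ deformation retracts to the dual graph of a cut system, and a closed curve determines a closed walk in that graph. Cancelling backtracks cyclically gives a {\it reduced} walk, which depends only on the homotopy class of the curve. Hence the weight of an arc of the system is the number of times it occurs in the reduced walks of $C$.

A backtrack is a piece of curve that cuts off a disk together with a piece of an arc. By pushing innermost such disks across their arcs, we may draw $C$ with reduced walks while keeping it simple and disjoint. Then $C$ meets each face in disjoint {\it chords}, each joining two different sides. Draw the face as a convex polygon with straight chords. Adding a straight diagonal keeps the walks reduced, so
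\begin{equation}\label{eq:sep}
\text{the weight of a diagonal is the number of chords separating its ends.}
\end{equation}
We allow a diagonal to join adjacent corners. It is then isotopic to a side and is identified with that side, and (\ref{eq:sep}) still holds.

\begin{Claim}\label{cl:flip}
If $A,B,E,F$ are corners of a face in cyclic order, then
\[
w(AE)+w(BF)=\max\{w(AB)+w(EF),\ w(BE)+w(FA)\}.
\]
\end{Claim}

\begin{proof}
Suppose that $s$ chords separate one of the four corners from the other three, that $u$ chords separate $A,B$ from $E,F$, and that $v$ chords separate $B,E$ from $F,A$. By (\ref{eq:sep}), the three sums are $s+2u+2v$, $s+2v$ and $s+2u$. Since chords are disjoint, $u=0$ or $v=0$.
\end{proof}

\begin{Claim}\label{cl:retri}
Suppose that we know the weights of the sides of a face with $q$ corners, and of the diagonals in one triangulation of it. Then we can find the weights in any other given triangulation in $O(q)$ time.
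\end{Claim}

\begin{proof}
Fix a corner $A$. While some triangle at $A$ has a diagonal as its opposite side, flip that diagonal. Each flip adds a diagonal at $A$, so after fewer than $q$ flips we reach the fan at $A$. A stack of the candidate triangles gives constant time per flip. Find such a sequence for each of the two triangulations. Perform the first sequence and then the reverse of the second, using Claim~\ref{cl:flip} at each flip.
\end{proof}

\subsection{An order of the terminals with few crossings}

Compute the trapezoidization of $\Pi$ in $O(\kin+n\log n)$ time. We give every vertex $v$ a {\it parent edge} going to the left. If a path edge leaves $v$ to the left, we choose one such edge. For the leftmost vertex we add an {\it auxiliary} horizontal ray. Any other $v$ lies in the interior of the right wall of a trapezoid, and we add an auxiliary segment from $v$ to the vertex on the left wall of that trapezoid.

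A trapezoid receives at most one segment. So the paths and auxiliary edges form a plane graph of bounded degree, and the parent edges form a tree in this graph. Number the terminals $t_1,\dots,t_m$ in preorder, visiting children from bottom to top. For a tree edge $e$, the terminals whose routes to the root use $e$ have indices in an interval $I(e)$, possibly empty. All of this takes $O(\kin+n)$ time.

The route from $t_j$ through the tree is the graph of a function on $(-\infty,x(t_j)]$. If $i<j$, route $i$ is nowhere above route $j$: either $t_i$ is an ancestor of $t_j$, or the routes separate with route $i$ lower and never meet again. Raise route $j$ by $j\delta$, letting the shift decrease linearly to zero over the last $\delta$ units of its domain. Call the result the {\it tail} $\ell_j$.

For small $\delta>0$ the tails are disjoint and are stacked in the order of their indices. Indeed, the only other routes through $t_j$ belong to its descendants, which have larger indices and are raised further. Only the intervals $I(e)$ are computed. The tails, and the curves that we define next, are needed only for the analysis.

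Extend each tail $\ell_j$ by a rightward arc $r_j$ to the graph of a continuous function $g_j$ on $\mathbb R$, so that $g_1<\dots<g_m$. This can be done by treating the terminals from right to left, and extending each tail strictly between its neighbors among the graphs already completed. Tails treated later end further left and are not in the way.

For $1\le j<m$, let $s_j$ be an arc from $t_j$ to $t_{j+1}$ in the strip between $g_j$ and $g_{j+1}$. Let $s_0$ be the downward ray from $t_1$, and $s_m$ the upward ray from $t_m$. The {\it spine} $s_0,\dots,s_m$ is a cut system with a left face and a right face. The arcs $\ell_j$ and $r_j$ are the diagonals from $t_j$ to $\infty$ in these two faces.

\begin{Claim}\label{cl:spine}
Given the trapezoidization, the weights of all $s_j$, $\ell_j$ and $r_j$ can be found in $O(\kin+n)$ time.
\end{Claim}

\begin{proof}
The curve $c_i$ crosses no path edge. It crosses an auxiliary edge once near each end of that edge lying on $\pi_i$, and nowhere else. Walking around $\pi_i$ lists these crossings in order, with their directions. There are $O(\kin)$ of them in total.

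Take $\delta$ small after $C$ has been fixed. An upward crossing of an edge $e$ with $I(e)=[a,b]$ then becomes a sequence of upward crossings with $\ell_a,\dots,\ell_b$. A chord of the left face from $s_{a-1}$ to $s_b$ has exactly this sequence of crossings. A downward crossing corresponds to the reversed chord. Replace each crossing with $I(e)\ne\emptyset$ by its chord, and connect successive chords through the right face, which contains no tail.

The resulting closed curve has the same cyclic sequence of signed tail crossings as $c_i$. The complement of the tails is simply connected, so the two curves are homotopic. We have thus written down walks for $C$, with respect to the spine, of total length $O(\kin)$. Reduce them with a stack. Counting occurrences gives $w(s_j)$. By (\ref{eq:sep}), $w(\ell_j)$ is the number of left chords joining some $s_a$ and $s_b$ with $a<j\le b$. Prefix sums give all these numbers in linear time, and the right chords give the $w(r_j)$ in the same way.
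\end{proof}

\subsection{Merging rows}

A {\it row} is the graph of a continuous function on $\mathbb R$ that passes through at least one terminal. Its terminals divide it into arcs. Disjoint rows that together contain $T$ form a cut system. Its faces are the strips between consecutive rows, each with two corners at $\infty$, and the two outer regions, each with one.

We maintain such a family of rows, the terminals of each row in $x$-order, and a triangulation of every face with the weights of all sides and diagonals. This is a purely combinatorial structure of size $O(m)$, in which the two sides of a face with two corners are identified. Initially the rows are $g_1,\dots,g_m$. Each strip is a quadrilateral with diagonal $s_j$, and Claim~\ref{cl:spine} supplies the weights.

In one round we pair the first row with the second, the third with the fourth, and so on, leaving at most one row unpaired. For each pair, merge the two sorted lists. There is a row that passes through the terminals of the merged list and otherwise lies strictly between the two old rows. Its arcs are noncrossing diagonals of the strip between those rows. Extend these diagonals to a triangulation of the strip, and find its weights by Claim~\ref{cl:retri}.

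The triangulation of $S$ now contains every arc of every new row. It therefore triangulates the faces of the new family, and the invariant is restored. A round takes $O(m)$ time.

After $\lceil\log_2m\rceil$ rounds a single row passes through $p_1,\dots,p_m$. Apply Claim~\ref{cl:retri} to turn the triangulation of each of its two faces into the fan at $\infty$. The arcs of these fans are the $U_i$ and $D_i$. The rays $U_i,D_i,U_{i+1},D_{i+1}$ bound a quadrilateral whose diagonals are $V_i$ and the row arc from $p_i$ to $p_{i+1}$. So Claim~\ref{cl:flip} gives $w(V_i)$, and Lemma~\ref{lem:count} follows.

The integers involved stay small. To see this, apply a homeomorphism that preserves $x$ and takes each $g_j$ to the line $y=j$. Then $C$ is homotopic to rectilinear curves with $O(\kin)$ segments. Every row contains consecutively numbered terminals, so every arc that we use is isotopic to one with at most three axis-parallel pieces. Hence all weights are $O(\kin)$.

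\section{Recovering Bundles of Monotone Pieces}\label{sec:bundle}

We now read the monotone pieces from the weights. Subsection~\ref{sec:correct} shows that the weights determine the pieces, and that the pieces can be shortened separately. Subsection~\ref{sec:impl} builds the bundles.

\subsection{Correctness of the division}\label{sec:correct}

Add vertical lines $V_0$ and $V_m$ to the left and right of all paths. The slab between $V_{i-1}$ and $V_i$ contains the single terminal $p_i$. Suppose that a subpath enters a slab and returns to the same line without enclosing the terminal. Push an innermost such subpath across the line, and repeat for as long as possible. This keeps the paths simple, disjoint and in their homotopy classes. It too is done only in the analysis.

Each remaining portion of a path in the slab of $p_i$ is of one of three kinds:
\begin{itemize}
\item a {\it strand} from one line to the other, passing above or below $p_i$;
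\item a {\it U-turn} around $p_i$, with both ends on the same line;
\item an {\it end}, joining $p_i$ to one of the lines.
\end{itemize}
A U-turn separates $p_i$ from the opposite line. So the U-turns and the end, if there is one, all attach to the same line. They are nested, with the end in the middle.

Let $b_i$ be the number of crossings with $V_i$, so that $b_0=b_m=0$. Let $d_i$ be the number of strands below $p_i$. The U-turns and the end at $p_i$ account for $z_i=|b_i-b_{i-1}|$ consecutive crossings on whichever of the two lines has more crossings. Of these, the $h$th from the bottom is joined to the $(z_i+1-h)$th. If $z_i$ is odd, the middle one is joined to $p_i$.

\begin{Claim}\label{cl:decode}
We have $w(V_i)=2b_i$ for $1\le i<m$, and $w(D_i)=2d_i+z_i$ for $1\le i\le m$.
\end{Claim}

\begin{proof}
Draw each strand to cross $U_i\cup D_i$ once, each U-turn to cross both rays once, and each end to cross neither. Redraw $C$ as the boundary of a thin neighborhood of these paths. In the cut system formed by the rays and $V_1,\dots,V_{m-1}$, it never crosses the same arc twice in succession. So its walks are reduced. It crosses $V_i$ twice for each crossing of a path. It crosses $D_i$ twice for each lower strand, twice for each U-turn, and once if a path ends at $p_i$.
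\end{proof}

Thus Lemma~\ref{lem:count} gives all $b_i$, $z_i$ and $d_i$. Cut the paths at their U-turns, and pull the tip of each U-turn to its terminal. We obtain $x$-monotone {\it pieces} that start and end at terminals.

\begin{Claim}\label{cl:pieces}
There are at most $\kin$ pieces. Replace each piece by the shortest $x$-monotone path with the same endpoints that passes weakly on the same side of every terminal in between. Then the concatenations of these paths are the $\sigma_i$.
\end{Claim}

\begin{proof}
Record the direction, left or right, of each crossing of a path with the lines $V_i$. For an input path with $\kappa$ edges, this sequence changes direction at most $\kappa-1$ times. Pushing a subpath across a line deletes two entries, which cannot increase the number of changes. In the final sequence the changes are the U-turns. So the path has at most $\kappa$ pieces.

The replacement, with detours on the prescribed sides, preserves the homotopy class. A shortest monotone path bends only around terminals that obstruct it, so its detours sweep at least $180^\circ$. At a U-turn, both incident edges lie on one side of the vertical line through the terminal, and the detour sweeps the whole of the other side. The concatenation is therefore taut.
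\end{proof}

The second assertion is the principle behind the division in~\cite{EKL02}.

\subsection{Implementation and run-time analysis}\label{sec:impl}

We sweep the terminals from left to right. We keep a list of all pieces created so far, each labelled {\it live} or {\it dead}, interspersed with markers. Just before $p_i$ is processed, the live pieces are those crossing $V_{i-1}$, listed from bottom to top. To process $p_i$, insert a marker $\alpha_i$ immediately after the $d_i$th live piece, or at the front if $d_i=0$. Then do one of the following.
\begin{enumerate}
\item If $b_i\ge b_{i-1}$, insert $z_i$ new live pieces immediately after $\alpha_i$, followed by a marker $\beta_i$. The new pieces start at $p_i$.
\item If $b_i<b_{i-1}$, insert $\beta_i$ immediately after the $(d_i+z_i)$th live piece. The $z_i$ live pieces between the two markers end at $p_i$ and become dead.
\end{enumerate}

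Store the list in a balanced tree whose leaves are markers and {\it runs} of consecutive pieces. The pieces of a run were created together and are all live or all dead. Each node records the number of live pieces below it. A terminal creates at most one run and splits at most two, so there are $O(m)$ runs. A run dies only once and is never split afterwards. The tree operations thus take $O(m\log m)$ time.

Name each piece by its left endpoint and its rank among the pieces starting there. When it dies, record its right endpoint and its rank there. The nesting rule for U-turns then lets us follow each path from its endpoint and list its pieces in order. This takes $O(\kin+n)$ time in total.

The runs of the final list are our {\it bundles}. The pieces in a bundle have the same endpoints. From now on, identify each marker with its position in $\{1,\dots,2m\}$ among the markers of the final list. The {\it level} of a bundle is the number of markers before it. Insertions never change the relative order of earlier items, so we have the following.

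\begin{Claim}\label{cl:level}
Let a bundle have level $j$, and let $x_i$ lie in its closed $x$-range. Its pieces pass below $p_i$ if $j<\alpha_i$, have $p_i$ as an endpoint if $\alpha_i\le j<\beta_i$, and pass above $p_i$ if $j\ge\beta_i$.
\end{Claim}

\section{Shortest Paths}\label{sec:route}

Even the $O(n)$ shortest paths of the bundles may have quadratic total size, so we do not route them one at a time. We extend them to a nested family of paths that all have the same endpoints, and compute the differences between neighbors in that family.

Let $M$ be the least power of two with $M\ge2m$. For $0\le j\le M$, let $f_j$ be the polygonal function on $[x_1,x_m]$ with the shortest graph that joins $p_1$ to $p_m$ and satisfies, for $1<i<m$,
\begin{equation}\label{eq:con}
f_j(x_i)\ge y_i\ \text{ if } j\ge\alpha_i,\qquad
f_j(x_i)\le y_i\ \text{ if } j<\beta_i .
\end{equation}
It is linear between consecutive $x_i$. It is unique, because its length is a strictly convex function of the values at the $x_i$. It bends only at terminals, and by general position every terminal on it is a vertex.

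By Claim~\ref{cl:level}, $f_j$ passes through both endpoints of any bundle of level $j$. Between those endpoints, (\ref{eq:con}) imposes exactly the constraints of the bundle. So the shortest path for the bundle is a subpath of $f_j$.

\begin{Claim}\label{cl:nested}
We have $f_0\le f_1\le\dots\le f_M$. The union $H$ of these paths is a plane graph with $O(m)$ edges, and each edge belongs to $f_j$ for an interval of values of $j$.
\end{Claim}

\begin{proof}
As $j$ grows, lower bounds are added and upper bounds are removed. Hence $\min(f_j,f_{j+1})$ satisfies the constraints of level $j$, and $\max(f_j,f_{j+1})$ satisfies those of level $j+1$. Together they have the same length as $f_j$ and $f_{j+1}$ together. By uniqueness they are $f_j$ and $f_{j+1}$.

It follows that edges of $H$ do not cross. They do not overlap, by general position, and their endpoints are in $T$. An edge common to $f_a$ and $f_c$ lies on every path between the two.
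\end{proof}

For $a<c$, a {\it pocket} of $(a,c)$ is the closure of a component of the region $f_a(x)<y<f_c(x)$. Its two tips are terminals, since each tip is $p_1$, $p_m$, or a bend of one of the two paths. We represent a pocket by the $x$-sorted list of all terminals in it, with its lower and upper boundary vertices marked.

\begin{Lemma}\label{lem:pockets}
The pockets of all pairs $(j-1,j)$ can be found in $O(m\log m)$ time.
\end{Lemma}

\begin{proof}
Constraints of the form (\ref{eq:con}), given in $x$-order, define a monotone corridor. The funnel algorithm~\cite{LP84} finds the shortest path through it in linear time. In this way we compute $f_0$ and $f_M$, and a scan gives the pockets of $(0,M)$.

Suppose that we have the pockets of $(a,c)$, and let $b=(a+c)/2$. Outside their $x$-ranges, $f_a=f_b=f_c$. Within the $x$-range of one pocket, $f_b$ stays in the pocket and joins its tips. A terminal in this range that lies outside the pocket is not on $f_b$, so its constraint holds strictly. By convexity, dropping all such constraints does not change the optimum. We can therefore compute this part of $f_b$ by running the funnel algorithm on the list of the pocket alone. One more scan splits the list into lists for the pockets of $(a,b)$ and $(b,c)$. The time is linear in the size of the list.

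There are $\log_2M$ rounds of halving. The pockets of one round have disjoint interiors and are bounded by edges of $H$. A pocket containing a terminal $t$ therefore covers a neighborhood of $t$, or at least one sector between consecutive edges of $H$ at $t$. So $t$ is in at most $\max\{1,\deg_H t\}$ lists of the round. By Claim~\ref{cl:nested} the lists have total size $O(m)$ in every round.
\end{proof}

To pass from $f_{j-1}$ to $f_j$, we delete the lower edges of the pockets of $(j-1,j)$ and insert their upper edges. By Claim~\ref{cl:nested}, this makes $O(m)$ changes over all $j$. It remains to unbundle.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:implicit}:}
Run through $j=0,\dots,M$, keeping $f_j$ in a linked list with one node reserved for each terminal. Handle each bundle when its level is reached.

For the lengths, keep a range-sum tree whose $i$th entry is the length of the current edge with left endpoint $p_i$, or zero if there is none. One query gives the length of the shortest path for a bundle. Adding these values along the list of pieces of $\pi_i$ gives the length of $\sigma_i$.

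For the multiplicities, keep a counter for each gap $(x_i,x_{i+1})$, in a tree supporting addition to a range. A bundle adds its number of pieces to every gap that it spans. For an edge of $H$, fix one gap that it spans. While this edge is current, a bundle uses it exactly when the bundle spans that gap. So the multiplicity of the edge is the increase in that counter during its lifetime. The edges of positive multiplicity form the union of the $\sigma_i$.

For reporting, make the linked list partially persistent. For structures of bounded in-degree this costs $O(1)$ amortized time and space per update, and $O(1)$ time per access step~\cite{DSST89}. Store with each bundle a pointer to its left endpoint in the version for its level. To report $\sigma_i$, walk along the appropriate version for each of its pieces, reversing the result when necessary.

We perform $O(m)$ tree operations and $O(\kin+m)$ further work. Together with Sections~\ref{sec:count} and~\ref{sec:bundle} and Lemma~\ref{lem:pockets}, the time is $O(\kin+n\log n)$.
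\hfill\rule{6pt}{6pt}

\section{Filtering Obstacles When the Paths Are Short}\label{sec:few}

Reporting all paths from Theorem~\ref{thm:implicit} takes $O(n\log n+k)$ time in total. If $\kin>n^{1/5}$, this is $O(k+n\log k)$. In this section we assume that $\kin\le n^{1/5}$, so that almost all paths are single points.

Build the trapezoidization of the paths that are not points, and locate the other terminals in it. Standard point location does this in $O(n\log k)$ time. The terminals inside one trapezoid, if there are any, form a {\it cluster}. Each endpoint of a path that is not a point forms a cluster by itself. We get $q=O(\kin)$ clusters, with $q\ge2$.

Their convex hulls $K_1,\dots,K_q$ are disjoint, and the paths with edges meet them only at their own endpoints. For each pair of clusters, a strictly separating direction can be found in constant time from the trapezoids or endpoints that define them. We cannot afford to compute the hulls, but we can find their common tangents.

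\begin{Lemma}\label{lem:tangents}
The points of contact of all common tangents of pairs of hulls can be found in $O(n\log q+q^5)$ time.
\end{Lemma}

\begin{proof}
Let $h_a(u)=\max_{p\in K_a}\langle p,u\rangle$ for unit vectors $u$. The normals of the outer tangents of $K_a$ and $K_b$ are the two zeros of $h_a(u)-h_b(u)$. Those of the inner tangents are the two zeros of $h_a(u)+h_b(-u)$. If $u_0$ is the separating direction, oriented from $K_a$ to $K_b$, both functions are negative at $u_0$ and positive at $-u_0$. Each function thus has one zero, with a change of sign, on each of the two half circles between $u_0$ and $-u_0$.

We repeatedly discard points that are not points of contact. This preserves all common tangents, since the old ones remain tangents and there can be no others. Suppose that $N>48q^4$ points remain, and put $g=64q^2$.

Split each cluster into groups of at most $g$ points, with $G\le N/g+q$ groups in all, and compute the hull of each group. These hulls have at most $N$ outward edge normals. By repeated median selection, choose $O(g)$ directions such that each open interval between consecutive ones contains at most $N/g$ normals. Add the separating directions, and close the set under negation. It still has $O(g)$ members.

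Evaluate every $h_a$ at all chosen directions, by merging the sorted directions with the normals of each group. The signs of the two functions above now locate each zero in a closed interval between consecutive chosen directions. Mark these intervals and their opposites. At most $4q^2$ intervals are marked. Keep a point only if it is extreme in its group for some direction in a marked interval. All points of contact are kept.

For one interval and one group, the number of points kept is at most three more than the number of that group's normals in the open interval. The total number kept is thus at most
\[
4q^2(N/g+3G)\le N/4+12q^3\le N/2 .
\]
The round takes $O(N\log g+Gg+q^2g)=O(N\log q)$ time, so all rounds take $O(n\log q)$ time. Once $N\le48q^4$, compute the hulls of the remaining clusters. Find the tangents of each pair in time linear in the two hull sizes. This takes $O(q^5)$ time.
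\end{proof}

Let $A$ contain all points of contact and all points of clusters of size at most two. Also include three hull vertices of each larger cluster: the leftmost, the rightmost, and one farthest from the line through those two. Then $|A|=O(q^2)$, and all points of $A$ are hull vertices.

Discard the terminals outside $A$, and let $\sigma_i'$ be the shortest paths for the smaller instance. Theorem~\ref{thm:implicit} applies to this instance, and the next claim shows that its output has at most $\kout$ edges.

\begin{Claim}\label{cl:filter}
The path $\sigma'_i$ is obtained from $\sigma_i$ by deleting the vertices outside $A$. Conversely, any edge of $\sigma'_i$ that joins two points of a cluster $a$ of size at least three is an edge of ${\rm conv}(A\cap K_a)$. Replacing each such edge by the chain of $\partial K_a$ that it cuts off recovers $\sigma_i$.
\end{Claim}

\begin{proof}
Regard the hulls as solid obstacles, and take the shortest path among them in the class of $\pi_i$. It bends only by wrapping around hull vertices. It is therefore taut with respect to $T$, and it is homotopic to $\pi_i$ in $S$. So it is $\sigma_i$. In particular, every edge of $\sigma_i$ is a hull edge or a common tangent of two hulls.

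A maximal sequence of vertices outside $A$ is thus the interior of a hull chain between two points of $A$ that are consecutive on that hull. Replace this chain by its chord. The region between them contains no other point of $A$, and the detours at the two ends only become larger. After all these replacements the path is taut with respect to $A$, and homotopic to $\pi_i$ in $\mathbb R^2\setminus A$. So it is $\sigma'_i$.

Each edge of $\sigma'_i$ within a cluster is either one of these chords or an edge of the hull. In the latter case it is its own chain. This gives the converse.
\end{proof}

A point of cluster $a$ outside ${\rm conv}(A\cap K_a)$ lies beyond exactly one edge of that polygon, because the vertices of the polygon are vertices of $K_a$. Binary search assigns all such points to their edges in $O(n\log q)$ time.

For each of these edges that is used by some $\sigma'_i$, compute the hull of its endpoints and its assigned points, once. The algorithm of Kirkpatrick and Seidel~\cite{KS86} takes $O(N\log h)$ time for $N$ points with $h$ hull vertices. Here $h\le\kout+1$, since the chain is part of the output. So all chains are found in $O(n\log k)$ time, and substituting them takes $O(\kout)$ time. Since $q^5=O(n)$, the upper bound in Theorem~\ref{thm:main} follows.

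\section{A Matching Lower Bound}\label{sec:lower}

We consider algebraic computation trees with the operations $+,-,\times,\div$ and three-way sign tests. A leaf lists the terminals along each output path, and writing an entry takes one step. We use Ben-Or's bound~\cite{BO83}: the inputs in $\mathbb R^N$ that follow one computation path of length $D$ form a set with $2^{O(D+N)}$ connected components.

The term $\Omega(k)$ is the cost of the output. Let a path start at a terminal, spiral $\Theta(k)$ times around that terminal and a second one, and end outside the spiral. Place any other obstacles far away. The shortest path goes back and forth between the two inner terminals $\Theta(k)$ times.

\begin{Claim}
For all $n,k\ge2$, some instance with $n$ paths, $\kin\le k$ and $\kout=1$ requires $\Omega(n\log k)$ steps.
\end{Claim}

\begin{proof}
Let $r=\lfloor k/2\rfloor$, and let $\pi_1$ be the zigzag with vertices $(i,\,i\bmod2)$ for $0\le i\le2r$. The other paths are points $(\xi_j,\eta_j)$ for $1\le j<n$. The heights $\eta_j\in(0,1)$ are fixed and distinct, and the input is $\xi\in\mathbb R^{n-1}$. The valid inputs in general position form a dense open set.

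The path $\sigma_1$ is a single segment exactly when no point lies under one of the $r$ teeth of the zigzag. The inputs for which all points are outside the closed teeth form $(r+1)^{n-1}$ open boxes. Suppose that the algorithm takes at most $D$ steps on every valid input in these boxes.

For each box there is a leaf of depth at most $D$ whose set $W$ of inputs has an interior point in that box. A rational function that vanishes on an open set vanishes identically. Hence $W$ is defined by strict inequalities, and is open. The answer at this leaf is a single segment.

No component of $W$ meets two boxes. Otherwise, being connected and open, it would contain a valid input with a point under a tooth, and the answer would be wrong. There are at most $3^D$ leaves of depth at most $D$, so
\[
(r+1)^{n-1}\le 3^D\,2^{O(D+n)} .
\]
Also $D=\Omega(n)$, because every $\xi_j$ must be examined. Together these give $D=\Omega(n\log k)$.
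\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion and Open Problems}

The complexity of finding shortest homotopic paths for $n$ disjoint paths among their endpoints is $\Theta(k+n\log k)$. The lengths of the paths and a linear-size representation of them can be computed in $O(\kin+n\log n)$ time, however large the output is.

Our lower bound relies on the obstacles being given as unrelated points. Suppose instead that the paths are edges of a given triangulation, and the terminals are some of its vertices. Claim~\ref{cl:spine} then takes linear time, but merging the rows and constructing the bundles and pockets still take $O(n\log n)$ time. We do not know whether the whole problem can be solved in linear time in this setting. It would also be interesting to find the optimal bound for paths that cross, in terms of the number of crossings.

\end{document}
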